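\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\Lip}{\mbox{\rm BLip}^+}
\newcommand{\Ub}[1]{{\bf U_b}(r\,#1)}
\newcommand{\Meas}[1]{{\bf M}(r\,#1)}
\newcommand{\UMeas}[1]{{\bf M_u}(r\,#1)}
\newcommand{\rp}{{\cal RP}}
\newcommand{\clorb}[1]{\overline{\mbox{\rm orb}(#1)}}
\newcommand{\es}{\eta^{\sharp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill $\Box$\vspace{3mm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\title{Thick sets and ambitable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pachl asked whether every topological group is precompact or ambitable.
The answer is shown to be positive for locally Roelcke $\aleph_n$-bounded groups,
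for topological vector spaces, and for all groups of linear isometries of weakly
compactly generated Banach spaces. The last class includes every non-archimedean
group and every subgroup of a unitary group. For $\aleph_\omega$-bounded groups
a positive answer is consistent with ZFC. The general question remains open.
\end{abstract}


\section{Overview}

A topological group $G$ is ambitable if each uniformly bounded, right uniformly
equicontinuous set of functions on $G$ lies in the orbit closure of one
bounded right uniformly continuous function.
Pachl~\cite{P09} introduced this property as a form of the factorization method
of Neufang~\cite{N04} and Ferri and Neufang~\cite{FN07}.
It determines the topological centres of the convolution semigroups over $G$,
and it rules out unique amenability.

No precompact group is ambitable, and Pachl asked whether all other groups are.
He proved this for locally $\aleph_n$-bounded groups, $n=0,1,2,\ldots$, and for
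normed spaces, and he singled out $\aleph_\omega$-bounded groups as an open case.
The sufficient conditions in~\cite{P09} all rest on a cardinality condition,
called $(*)$ below, which allows the required function to be built in one step.
Property $(\dagger)$ of Ferri, Neufang and Pachl~\cite{FNP} also implies $(*)$.
The condition fails when infinitely many different cardinals are needed to cover
$G$ at finer and finer scales, as happens already in the Fr\'echet space
$\prod_n \ell_2(\omega_n)$.
In a recent note~\cite{P26}, Pachl reports that the question is still open beyond
the groups covered by~\cite[Th.~3.35]{P13}, and proves that one further group,
a metrizable Boolean group with a base of open subgroups, is ambitable.

In this paper the function is built by successive corrections.
This reduces the problem to finding many uniformly separated thick sets
(Theorem~\ref{th:criterion}).
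As a result, {\em each of the following groups is precompact or ambitable\/}:
\begin{itemize}
\item every locally Roelcke $\aleph_n$-bounded group, $n=0,1,2,\ldots$
(Corollary~\ref{cor:roelcke});
\item every group of linear isometries of a weakly compactly generated
Banach space, with the strong operator topology (Theorem~\ref{th:wcg});
\item the additive group of every topological vector space (Theorem~\ref{th:tvs});
\item every subdirect product of such groups (Lemma~\ref{lem:product}).
\end{itemize}
The first class contains the locally $\aleph_n$-bounded groups and all Roelcke
precompact groups. The second contains all non-archimedean groups, among them
the group in~\cite{P26}, and all subgroups of unitary groups.
None of these classes has a bound on its covering numbers.
In addition, it is consistent with ZFC that every $\aleph_\omega$-bounded
group is precompact or ambitable (Theorem~\ref{th:omega}).

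I have not settled Pachl's question in general.
Section~\ref{sec:centres} gives the consequences for topological centres and
invariant means, and describes what remains open.


\section{Basic definitions}

Groups are Hausdorff and linear spaces are real.
The notation follows~\cite{P09}, and results from that paper are numbered as in
its arXiv version~4.

The continuous right-invariant pseudometrics on $G$ form the set $\rp(G)$, and
$\Ub{G}$ is the space of bounded functions uniformly continuous for the
uniformity they generate.
For $\Delta\in\rp(G)$, let $\Lip(\Delta)$ be the set of functions $G\to[0,1]$ that
are 1-Lipschitz for $\Delta$.
Let $\clorb{f}$ be the pointwise closure of the set of right translates
$z\mapsto f(zx)$, $x\in G$.
The group $G$ is {\em ambitable\/} if for each $\Delta\in\rp(G)$ some $f\in\Ub{G}$
satisfies $\Lip(\Delta)\subseteq\clorb{f}$.

Let $\kappa$ be an infinite cardinal, and let $U$ range over the neighbourhoods
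of the identity $e$. The group $G$ is
\begin{itemize}
\item {\em $\kappa$-bounded\/} if for each $U$ there is $P$ with $|P|\le\kappa$ and $G=UP$;
\item {\em locally Roelcke $\kappa$-bounded\/} if $e$ has a neighbourhood $W$ such that
for each $U$ there is $P$ with $|P|\le\kappa$ and $W\subseteq UPU$.
\end{itemize}
Asking for $W\subseteq UP$ instead gives the locally $\kappa$-bounded groups of~\cite{P09},
so those are locally Roelcke $\kappa$-bounded.
So is every Roelcke precompact group, for which $W=G$ and $P$ can be taken finite.

A set $A\subseteq G$ is {\em thick\/} if for each finite $F\subseteq G$ there is $x\in G$
with $Fx\subseteq A$.
A family of sets $A_\xi$ is {\em uniformly separated\/} if there are $\Delta\in\rp(G)$
and $\eps>0$ such that $\Delta(A_\xi,A_\zeta)\ge\eps$ whenever $\xi\ne\zeta$.

For an infinite cardinal $\nu$, say that $G$ is {\em $\nu$-spacious\/} if for every
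subgroup $K$ with $|K|\le\nu$ there is a uniformly separated family of thick sets
$A_\xi$, $\xi<\nu$, such that $A_\xi K=A_\xi$.
Say that $G$ is {\em spacious\/} if it is $\nu$-spacious for every infinite $\nu$
for which it is not $\nu$-bounded.


\section{Cardinal functions}

Let $\Delta\in\rp(G)$. The first three functions below come from~\cite{P09}.
\begin{itemize}
\item $d(\Delta)$ is the least size of a $\Delta$-dense subset of $G$.
\item $\es(\Delta)$ is the least number of closed $\Delta$-balls of radius 1 that cover $G$.
\item $\eta(\Delta)$ is the least size of a set $P$ for which there is a finite set $Q$
such that each $x\in G$ satisfies $\Delta(qx,p)\le1$ for some $q\in Q$, $p\in P$.
\item $\tau(\Delta)$ is the least infinite cardinal bounding the size of a family
$\cal F$ of finite sets with this property: for each finite $F\subseteq G$ there are
$x\in G$ and $H\in\cal F$ with $\Delta(gx,H)\le1$ for all $g\in F$.
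\end{itemize}
Clearly $\tau(\Delta)\le\max(\aleph_0,\es(\Delta))$.
If $\nu$ is infinite and $\es(2\Delta_i)\le\nu$ for $i=1,\dots,n$, then intersecting
the covers gives $\es(\max_i\Delta_i)\le\nu$.
The definition of $\eta$ will be used in this form:
\begin{equation}\label{eq:avoid}
\begin{array}{l}
\mbox{if $F$ is finite and $|Y|<\eta(\Delta)$, then there is $x\in G$}\\
\mbox{such that $\Delta(gx,y)>1$ for all $g\in F$, $y\in Y$.}
\end{array}
\end{equation}

The next lemma quotes results 3.1, 3.2, 3.3, 3.5 and 4.3 of~\cite{P09}.
Part~3 generalizes a lemma of Bouziad and Troallic~\cite{BT07}, which goes back to
B.\,H.~Neumann.

\begin{lemma}\label{lem:quoted}
Let $G$ be a topological group and $\Delta\in\rp(G)$.
\begin{enumerate}
\item $\eta(\Delta)\le\es(\Delta)\le d(\Delta)=\sup_k\es(k\Delta)$, and
$\eta$, $\es$, $d$ are monotone in $\Delta$.
The group is $\kappa$-bounded iff $\es\le\kappa$ on $\rp(G)$, and precompact
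iff $\es$ takes only finite values.
\item If $\es(\Delta)$ is infinite then $\es(\Delta)\le\eta(2\Delta)$.
\item If $G=\bigcup_{k=1}^nA_kP$, then $G=A_j^{-1}A_jP'$ for some $j$ and some $P'$,
where $P'$ is finite if $P$ is finite, and $|P'|\le|P|$ otherwise.
\item If $d(\Delta)=\eta(\Delta)\ge\aleph_0$ then $\Lip(\Delta)=\clorb{f}$ for some
$f\in\Lip(\Delta)$.
\end{enumerate}
\end{lemma}

By part~4, the following condition implies that $G$ is ambitable:
\[
\mbox{for each $\Delta\in\rp(G)$ there is $\Delta'\ge\Delta$ in $\rp(G)$ with }
d(\Delta')=\eta(\Delta')\ge\aleph_0. \eqno(*)
\]

The next lemma shows that a small subgroup suffices to bring any translate of a
finite set back near its original position.

\begin{lemma}\label{lem:return}
Let $\Theta\in\rp(G)$ and $\nu=\max(\aleph_0,\es(\Theta))$.
There is a subgroup $K$ with $|K|\le\nu$ such that for each finite $F\subseteq G$
and each $x\in G$, some $k\in K$ satisfies $\Theta(gxk,g)\le4$ for all $g\in F$.
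\end{lemma}

\pf
Choose $P\subseteq G$ with $|P|\le\nu$ and $p:G\to P$ with $\Theta(g,p(g))\le1$ for all $g$.
For a finite $H\subseteq P$, the map $x\mapsto(p(hx))_{h\in H}$ has at most $\nu$ values.
Let $R_H\subseteq G$ contain one preimage of each value, and let $K$ be generated
by all the sets $R_H$.

Given $F$ and $x$, put $H=p(F)$ and take $r\in R_H$ with $p(hr)=p(hx)$ for all $h\in H$.
Then $\Theta(hxr^{-1},h)=\Theta(hx,hr)\le2$ for $h\in H$.
Hence $\Theta(gxr^{-1},g)\le1+2+1$ for $g\in F$.
\qed

For Roelcke precompact groups, the passage from pairs to tuples in the next proof
is a familiar one; see for example~\cite{BYT}.

\begin{lemma}\label{lem:roelcke}
Let $G$ be locally Roelcke $\kappa$-bounded, and let $\es(\Delta_0)\ge\kappa$ for some
$\Delta_0\in\rp(G)$. Then there is $\Delta_1\in\rp(G)$ such that
$\tau(\Delta)\le\es(\Delta_1)$ for all $\Delta\in\rp(G)$.
\end{lemma}

\pf
Let $W$ be as in the definition. Choose $\Delta_1\ge\Delta_0$ whose closed unit ball
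at $e$ lies in $W$, and put $\mu=\es(\Delta_1)\ge\kappa$.
Then $G=WP_0$ with $|P_0|=\mu$.
Given a neighbourhood $U$ of $e$ and $p\in P_0$, put $V=U\cap pUp^{-1}$ and choose
$P_p$ with $|P_p|\le\kappa$ and $W\subseteq VP_pV$. Then $Wp\subseteq UP_p\,p\,U$.
Thus for each $U$ we have $G=UPU$ for some $P$ with $|P|\le\mu$.

Fix $\Delta$. It is enough to find, for all $n\ge1$ and $\eps>0$, a set
$T_{n,\eps}\subseteq G^n$ of size at most $\mu$ such that for each
$(g_1,\dots,g_n)$ there are $z\in G$ and $a\in T_{n,\eps}$ with
$\Delta(g_iz,a_i)\le\eps$ for all $i$.
Take $T_{1,\eps}=\{e\}$, and proceed by induction on $n$.
For $a\in T_{n,\eps/2}$ put
\[
U_a=\{\,u\in G \mid \Delta(u,e)\le\eps/2,\ \ \Delta(a_iu,a_i)\le\eps/2 \mbox{ for } i\le n\,\},
\]
and write $G=U_aP_aU_a$ with $|P_a|\le\mu$.
Let $T_{n+1,\eps}$ consist of the tuples $(a,p)$ with $a\in T_{n,\eps/2}$ and $p\in P_a$.

Given $g_1,\dots,g_{n+1}$, choose $z$ and $a\in T_{n,\eps/2}$ for the first $n$ entries.
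Write $g_{n+1}z=upv$ with $u,v\in U_a$ and $p\in P_a$.
Then $\Delta(g_{n+1}zv^{-1},p)\le\eps/2$, and for $i\le n$
\[
\Delta(g_izv^{-1},a_i)\le\Delta(g_iz,a_i)+\Delta(a_i,a_iv)\le\eps .
\]
So $zv^{-1}$ and $(a,p)$ are as required.
\qed

\begin{lemma}\label{lem:chain}
Let $\Delta\in\rp(G)$ with $\eta(\Delta)$ infinite, and let $K$ be a subgroup with
$|K|<\eta(\Delta)$. There are $r\in(0,1)$, $\Gamma\in\rp(G)$ and functions
$c_\gamma\in\Lip(\Gamma)$, indexed by the ordinals $\gamma<\lambda=\eta(\Delta/r)$,
such that
\begin{enumerate}
\item $c_\gamma(yk)=c_\gamma(y)$ for $y\in G$, $k\in K$;
\item for each $y$, the value $c_\gamma(y)$ is non-increasing in $\gamma$ and eventually $0$;
\item each set $\{\,y\mid c_\gamma(y)=1\,\}$ is thick.
\end{enumerate}
\end{lemma}

\pf
The function $t\mapsto\eta(\Delta/t)$ is non-increasing and takes cardinal values.
Let $\lambda$ be its least value on $(0,1)$. Then $\lambda\ge\eta(\Delta)$, and there are
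$r<R<1$ with $\eta(\Delta/r)=\eta(\Delta/R)=\lambda$.
Let $Q$ and $P=\{p_\beta\mid\beta<\lambda\}$ witness the value of $\eta(\Delta/r)$.
The sets $P_\gamma=\{p_\beta\mid\beta\le\gamma\}K$ have size less than $\lambda$. Put
\[
\Gamma(y,y')=\max_{q\in Q}\frac{\Delta(qy,qy')}{R-r},\qquad
c_\gamma(y)=\min\Bigl(1,\ \min_{q\in Q}\frac{(\Delta(qy,P_\gamma)-r)^+}{R-r}\Bigr).
\]
Parts 1 and 2 are immediate. For part~3, given a finite set $F$, apply~(\ref{eq:avoid})
to $\Delta/R$, $QF$ and $P_\gamma$.
\qed


\section{Sufficient conditions}

We first prove that spacious groups satisfy the dichotomy, and then that the groups
listed in the overview are spacious.
The closest earlier argument that works through infinitely many scales is the recursion
in~\cite{P26}. That recursion uses projections onto discrete subgroups,
which are not needed here.

Fix $\Delta\in\rp(G)$. Call $f\in\Ub{G}$ {\em $\eps$-universal\/} if for each
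$h\in\Lip(\Delta)$ and each finite $F\subseteq G$ there is $x\in G$ such that
$|f(gx)-h(g)|\le\eps$ for all $g\in F$.

\begin{lemma}\label{lem:step}
Suppose that $G$ is $\max(\aleph_0,\es(\Theta))$-spacious for every $\Theta\in\rp(G)$.
If $f$ is $\eps$-universal, then there is an $(\eps/2)$-universal function $f'$ with
$\|f'-f\|_\infty\le2\eps$.
\end{lemma}

\pf
The pseudometric $\Delta_f(x,y)=\sup_z|f(xz)-f(yz)|$ belongs to $\rp(G)$. Put
\[
\delta=\eps/14,\qquad \Theta=(\Delta+\Delta_f)/\delta,\qquad \nu=\max(\aleph_0,\es(\Theta)),
\]
and let $K$ be given by Lemma~\ref{lem:return}.

There is a set $P$ with $|P|\le\nu$ such that every point of $G$ is within
$\Delta$-distance $\delta$ of a point of $P$.
For each finite $H\subseteq P$, choose finitely many functions in $\Lip(\Delta)$ that
approximate every member of $\Lip(\Delta)$ within $\delta$ on $H$.
Let $\Phi$ be the set of all the chosen functions.
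Then $|\Phi|\le\nu$, and on any finite subset of $G$ each member of $\Lip(\Delta)$
is within $3\delta$ of a member of $\Phi$.

Since $G$ is $\nu$-spacious, there are $\Gamma\in\rp(G)$ and thick sets
$A_\varphi=A_\varphi K$, $\varphi\in\Phi$, with $\Gamma(A_\varphi,A_\psi)\ge2$ for
$\varphi\ne\psi$.
Let $u_\varphi$ be $\varphi-f$ truncated to the interval $[-2\eps,2\eps]$, and define
\[
f'(y)=f(y)+\sum_{\varphi\in\Phi}\bigl(1-\Gamma(y,A_\varphi)\bigr)^+\,u_\varphi(y).
\]
At each point at most one term of the sum is non-zero, and every term is 1-Lipschitz for
$2\eps\Gamma+\Delta+\Delta_f$. So the sum is 2-Lipschitz for that pseudometric.
Hence $f'\in\Ub{G}$ and $\|f'-f\|_\infty\le2\eps$.

Take $h\in\Lip(\Delta)$ and a finite set $F$.
Choose $x_0$ with $|f(gx_0)-h(g)|\le\eps$ for $g\in F$.
The function $y\mapsto h(yx_0^{-1})$ is in $\Lip(\Delta)$, so some $\varphi\in\Phi$
satisfies $|\varphi(gx_0)-h(g)|\le3\delta$ for $g\in F$.
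Choose $x$ with $Fx_0x\subseteq A_\varphi$, and then $k\in K$ with
$\Theta(gx_0xk,gx_0)\le4$ for $g\in F$.
For $g\in F$ the point $y=gx_0xk$ lies in $A_\varphi$, and
\[
|\varphi(y)-h(g)|\le7\delta=\eps/2,\qquad |f(y)-h(g)|\le\eps+4\delta .
\]
Thus $|\varphi(y)-f(y)|\le2\eps$, so that $f'(y)=\varphi(y)$.
This shows that $f'$ is $(\eps/2)$-universal.
\qed

\begin{theorem}\label{th:criterion}
Every spacious group is precompact or ambitable.
\end{theorem}

\pf
Let $G$ be spacious and not precompact, and let $\Delta\in\rp(G)$.

Suppose that $\es$ has a largest value $\lambda=\es(\Delta_0)$ on $\rp(G)$.
Then $\lambda$ is infinite, and $\Delta'=\Delta+2\Delta_0$ satisfies
$\lambda\le\eta(\Delta')\le d(\Delta')\le\lambda$.
So part~4 of Lemma~\ref{lem:quoted} applies to $\Delta'$.

Otherwise $G$ is not $\max(\aleph_0,\es(\Theta))$-bounded for any $\Theta$, and
Lemma~\ref{lem:step} applies.
The function $f_0=0$ is 1-universal, so there are $2^{-n}$-universal functions $f_n$ with
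$\|f_{n+1}-f_n\|_\infty\le2^{1-n}$.
Their uniform limit $f\in\Ub{G}$ is $(5\cdot2^{-n})$-universal for every $n$.
This means that $\Lip(\Delta)\subseteq\clorb{f}$.
\qed

\begin{lemma}\label{lem:product}
Let $G$ be a topological subgroup of $\prod_iG_i$ that projects onto each factor.
If every $G_i$ is spacious then so is $G$.
\end{lemma}

\pf
Suppose that $G$ is not $\nu$-bounded. Then some $G_i$ is not $\nu$-bounded.
Let $\pi:G\to G_i$ be the projection, and let $K$ be a subgroup of $G$ with $|K|\le\nu$.
Take $\nu$ uniformly separated thick sets in $G_i$ that are right-invariant under $\pi(K)$.
Their preimages are uniformly separated and right-invariant under $K$, and they
are thick because $\pi$ is onto.
\qed

The simplest source of thick sets is the transfinite recursion of~\cite[Lemma~4.1]{P09}.

\begin{lemma}\label{lem:greedy}
Let $\nu$ be infinite and $\Delta\in\rp(G)$.
If $\eta(\Delta/3)>\nu$ and $\eta(\Delta/3)\ge\tau(\Delta)$, then $G$ is $\nu$-spacious.
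\end{lemma}

\pf
Put $\lambda=\eta(\Delta/3)$. Let $\cal F$ witness the value of $\tau(\Delta)$, and
let $K$ be a subgroup with $|K|\le\nu$.
Well-order ${\cal F}\times\nu$ in type at most $\lambda$.
By~(\ref{eq:avoid}) we can choose $x_{H,\xi}$ recursively so that $Hx_{H,\xi}$ is at
$\Delta$-distance at least 3 from the union of the earlier sets $H'x_{H',\xi'}K$,
because that union has size less than $\lambda$.
By right invariance, the sets $Hx_{H,\xi}K$ are at mutual distances at least 3.

Let $A_\xi$ be the set of points at distance at most 1 from
$\bigcup_{H\in\cal F}Hx_{H,\xi}K$.
Then $A_\xi K=A_\xi$, and these sets are at mutual distances at least 1.
If $\Delta(gx,H)\le1$ for all $g\in F$, then $Fxx_{H,\xi}\subseteq A_\xi$.
So $A_\xi$ is thick.
\qed

In particular, every group that satisfies $(*)$ is spacious:
if $\es(\Delta)>\nu$, apply the lemma to $3\Delta'$.
The next corollary shows that in any counterexample to the dichotomy, the
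covering number must jump each time a small radius is divided by six.

\begin{corollary}\label{cor:jump}
Suppose that for each $\Delta_0\in\rp(G)$ there is $\Delta\ge\Delta_0$ in $\rp(G)$ with
$\es(\Delta/6)=\es(\Delta)$. Then $G$ is spacious, and hence precompact or ambitable.
\end{corollary}

\pf
If $\es(\Delta_0)>\nu\ge\aleph_0$, then
$\eta(\Delta/3)\ge\es(\Delta/6)=\es(\Delta)\ge\tau(\Delta)$ and $\es(\Delta)>\nu$.
Apply Lemma~\ref{lem:greedy}.
\qed

The following theorem and its corollary extend Theorems 4.4 and 4.6 of~\cite{P09}.

\begin{theorem}\label{th:roelcke}
Let $\kappa$ be infinite and let $G$ be locally Roelcke $\kappa$-bounded.
If $\es(\Delta_0)\ge\kappa$ for some $\Delta_0\in\rp(G)$, then $G$ is spacious and ambitable.
\end{theorem}

\pf
Take $\Delta_1$ from Lemma~\ref{lem:roelcke}.
If $\es(\Delta)>\nu\ge\aleph_0$, put $\Delta'=6(\Delta+\Delta_1)$.
Then $\eta(\Delta'/3)\ge\es(\Delta+\Delta_1)$, and this cardinal is greater than $\nu$
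and at least $\tau(\Delta')$. By Lemma~\ref{lem:greedy}, $G$ is spacious.
It is not precompact, so it is ambitable.
\qed

\begin{corollary}\label{cor:roelcke}
For $n=0,1,2,\ldots$, every locally Roelcke $\aleph_n$-bounded group is spacious,
and hence precompact or ambitable.
\end{corollary}

\pf
If $G$ is not $\aleph_n$-bounded, apply Theorem~\ref{th:roelcke} with $\kappa=\aleph_n$.
Otherwise let $m$ be least such that $G$ is $\aleph_m$-bounded.
If $m=0$ then $G$ is vacuously spacious.
If $m>0$ then $\es$ takes the value $\aleph_m$, and the theorem applies with
$\kappa=\aleph_m$.
\qed

A Banach space is {\em weakly compactly generated\/} if it is the closed linear span of a
weakly compact set. Examples are reflexive spaces, separable spaces and the spaces $c_0(I)$.
The projection in the next proof is that of Amir and Lindenstrauss~\cite{AL68},
constructed as in~\cite{OV89}. The construction is included because the projection
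must commute with a subgroup that is built at the same time.

\begin{theorem}\label{th:wcg}
Let $G$ be a group of surjective linear isometries of a weakly compactly generated
Banach space $X$, with the strong operator topology.
Then $G$ is spacious, and hence precompact or ambitable.
\end{theorem}

\pf
For $v\in X$ and $x\in G$ write $vx$ for $x^{-1}(v)$. This is a right action, and
the pseudometrics $\Delta_v(x,y)=\|vx-vy\|$ generate the right uniformity of $G$.
Let $n(v,t)$ be the least number of closed balls of radius $t$ in $X$ that cover $vG$.

Suppose that $G$ is not $\nu$-bounded, and let $K$ be a subgroup with $|K|\le\nu$.
There are pairs $(v,t)$ with $t>0$ and $n(v,4t)>\nu$.
Among them choose one for which $\lambda=n(v,t)$ is least. Then $\lambda>\nu$. Put
\[
\Omega=\{\,w\in X\mid \|w-vg\|\le3t\mbox{ for some }g\in G\,\},\qquad \eps=t/16 .
\]
If $w\in\Omega$ then $n(w,t)\ge n(v,4t)>\nu$. So the minimality of $\lambda$,
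applied to the pair $(w,t/4)$, gives
\begin{equation}\label{eq:min}
n(w,4\eps)\ge\lambda\qquad\mbox{for all } w\in\Omega .
\end{equation}

{\em Step 1: separated translates.}
Let $T\subseteq\Omega$ be finite and non-empty, and let $Y\subseteq X$ with $|Y|<\lambda$.
We claim that some $x\in G$ satisfies $\|wx-y\|>\eps$ for all $w\in T$ and $y\in Y$.
Suppose not. For each pair $(w,y)\in T\times Y$ choose $p\in G$ with $\|wp-y\|\le\eps$,
if there is one, and let $P$ be the set of chosen elements. Then
\[
G=\bigcup_{w\in T}U_wP,\qquad\mbox{where } U_w=\{\,u\in G\mid\|wu-w\|\le2\eps\,\}.
\]
By part~3 of Lemma~\ref{lem:quoted}, $G=U_w^{-1}U_wP'$ for some $w\in T$ and some
$P'$ with $|P'|<\lambda$. The balls of radius $4\eps$ around the points of $wP'$ then
cover $wG$, contrary to~(\ref{eq:min}).

Applying the claim recursively, we obtain for each such $T$ a set $S(T)\subseteq G$
of size $\lambda$ for which the sets $TxK$, $x\in S(T)$, are at mutual distances
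at least $\eps$.

{\em Step 2: a projection.}
By Krein's theorem there is an absolutely convex weakly compact set $C\subseteq X$
with dense span.
Closing off countably many times, we find a subgroup $L\supseteq K$ of $G$ and
$\mathbb Q$-linear subspaces $D\subseteq X$ and $Z\subseteq X^*$, all of size at most
$\lambda$, such that
\begin{enumerate}
\item[(a)] each point of $vG$ is within distance $t$ of a point of $D$;
\item[(b)] $D$ and $Z$ are invariant under $L$;
\item[(c)] $S(T)\subseteq L$ for every finite non-empty $T\subseteq D\cap\Omega$;
\item[(d)] for each $w\in D$ there is $\phi\in Z$ with $\|\phi\|\le1$ and $\phi(w)=\|w\|$;
\item[(e)] each $\phi\in Z$ attains its maximum over $C$ at a point of $D\cap C$.
\end{enumerate}
Let $E$ be the closure of $D$, and let $N=\bigcap_{\phi\in Z}\ker\phi$.
By (d), $\|w\|\le\|w+z\|$ for $w\in E$ and $z\in N$. So the sum $E+N$ is direct and closed.

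Suppose that $\psi\in X^*$ vanishes on $E+N$. Then $\psi$ is in the weak$^*$ closure of the
span of $Z$. By the Mackey--Arens theorem, for each $\delta>0$ there is $\phi\in Z$ with
$\sup_C|\psi-\phi|\le\delta$.
Since $\psi$ vanishes on $D$, (e) gives $\sup_C|\phi|\le\delta$, and so
$\sup_C|\psi|\le2\delta$. Thus $\psi=0$.

It follows that $X=E\oplus N$.
The projection $\pi$ onto $E$ along $N$ has norm at most 1, and by (b) it commutes with $L$.
By (a), $\|\pi(vg)-vg\|\le2t$ for all $g\in G$.
Hence each $\pi(vg)$ is in the closure of $D\cap\Omega$.

{\em Step 3: the thick sets.}
Well-order in type at most $\lambda$ the pairs $(T,\xi)$, where $T\subseteq D\cap\Omega$
is finite and non-empty and $\xi<\nu$.
Recursively choose $x_{T,\xi}\in S(T)$ so that $Tx_{T,\xi}K$ is at distance at least
$\eps/2$ from all earlier sets of this form.
This is possible because the earlier sets contain fewer than $\lambda$ points in all,
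and each point is at distance less than $\eps/2$ from at most one set $TxK$ with $x\in S(T)$.
Put
\[
A_\xi=\Bigl\{\,g\in G\ \Big|\ \mbox{\rm dist}\Bigl(\pi(vg),\ \bigcup_TTx_{T,\xi}K\Bigr)\le\eps/6\,\Bigr\}.
\]
Since $\pi$ commutes with $K$, we have $A_\xi K=A_\xi$.
Since $\|\pi\|\le1$, we have $\Delta_v(A_\xi,A_\zeta)\ge\eps/6$ for $\xi\ne\zeta$.
Given a finite non-empty $F\subseteq G$, choose $T$ so that each $\pi(vg)$, $g\in F$,
is within $\eps/6$ of $T$.
By (c), $\pi(vgx_{T,\xi})=\pi(vg)x_{T,\xi}$, and so $Fx_{T,\xi}\subseteq A_\xi$.
Thus $A_\xi$ is thick.
\qed

A group is {\em non-archimedean\/} if its open subgroups form a base at $e$.
Such a group embeds in the unitary group of $\bigoplus_H\ell_2(G/H)$, where $H$ ranges over
the open subgroups. This gives the last case of the next corollary, which also follows
from Lemmas~\ref{lem:product} and~\ref{lem:greedy} or directly from Lemma~\ref{lem:greedy}
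applied to the coset pseudometrics of open subgroups.

\begin{corollary}
Every subgroup of the isometry group of a reflexive Banach space, every subgroup of a
unitary group, and every non-archimedean group is precompact or ambitable.
\end{corollary}

The next theorem extends~\cite[Th.~4.9]{P09} from normed spaces.
Local convexity is not assumed.

\begin{theorem}\label{th:tvs}
The additive group of every non-zero topological vector space $X$ is spacious and ambitable.
\end{theorem}

\pf
The topology of $X$ is defined by F-seminorms, that is, by continuous subadditive
functions $p\ge0$ with $p(0)=0$ and $p(sx)\le p(x)$ for $|s|\le1$.
Suppose that $X$ is not $\nu$-bounded, and choose $p$ so that $X$ cannot be covered
by $\nu$ closed $p$-balls of radius 6.
Let $K$ be a subgroup with $|K|\le\nu$, let $E$ be its linear span, and put
$q(x)=\inf_{z\in E}p(x-z)$. This is again an F-seminorm.

Since $E$ has a dense subset of size at most $\nu$, a maximal set of points at mutual
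$q$-distances at least 5 has size greater than $\nu$. We may assume that it contains $0$.
For each $x$ there is an integer $M\ge2$ with $q(x/M)\le1$.
Hence there are a single $M$ and points $x_\xi$, $\xi<\nu$, such that
\[
q(x_\xi)\ge5,\qquad q(x_\xi/M)\le1,\qquad q(x_\xi-x_\zeta)\ge5\quad(\xi\ne\zeta).
\]
Put $A_\xi=\bigcup_{n\ge0}\{\,y\mid q(M^{-n}y-x_\xi)\le1\,\}$. Then $A_\xi+K=A_\xi$.
For a finite set $F$ and large $n$ we have $F+M^nx_\xi\subseteq A_\xi$, so $A_\xi$ is thick.

Let $\xi\ne\zeta$, and let $y\in A_\xi$ and $y'\in A_\zeta$ have exponents $n\le n'$.
If $n=n'$ then $q(M^{-n'}(y-y'))\ge3$.
If $n<n'$ then $q(M^{-n'}y)\le2$ while $q(M^{-n'}y')\ge4$.
In both cases $q(y-y')\ge q(M^{-n'}(y-y'))\ge2$. Thus $X$ is spacious.
It is not precompact, because a line is unbounded.
\qed

For a regular cardinal $\lambda$, let $\bb(\lambda)$ be the least size of a family of
functions $\lambda\to\lambda$ whose members are not all eventually dominated by one function.
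By the theorem of Cummings and Shelah~\cite{CS95} on the possible values of these
cardinals, if ZFC is consistent then so is ZFC together with
$\bb(\aleph_n)=\aleph_{\omega+1}$ for all $n$.
So the next theorem shows that the question on $\aleph_\omega$-bounded groups
in~\cite{P09} cannot be answered negatively in ZFC.

\begin{theorem}\label{th:omega}
Assume that $\bb(\aleph_n)>\aleph_\omega$ for all sufficiently large $n$.
Then every locally Roelcke $\aleph_\omega$-bounded group, and in particular every
$\aleph_\omega$-bounded group, is spacious and hence precompact or ambitable.
\end{theorem}

\pf
By Theorem~\ref{th:roelcke} and Corollary~\ref{cor:roelcke}, we may assume that the values
of $\es$ are less than $\aleph_\omega$ and cofinal in it.
By Lemma~\ref{lem:quoted} the same holds for $\eta$.
Let $\nu<\aleph_\omega$ be infinite, and let $K$ be a subgroup with $|K|\le\nu$.
Apply Lemma~\ref{lem:chain} with $\eta(\Delta)>\nu$ so large that the resulting regular
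cardinal $\lambda<\aleph_\omega$ satisfies $\bb(\lambda)>\aleph_\omega$.
Choose $D\subseteq G$ with $|D|<\aleph_\omega$ such that each point of $G$ is within
$\Gamma$-distance $1/3$ of a point of $D$.

For each finite $H\subseteq D$ and $\gamma<\lambda$, choose $x_{H,\gamma}\in G$ and
$b_H(\gamma)<\lambda$ such that $c_\gamma=1$ and $c_{b_H(\gamma)}=0$ on $Hx_{H,\gamma}$.
Some $b:\lambda\to\lambda$ eventually dominates every $b_H$.
Choose a strictly increasing sequence $(\gamma_i)_{i<\lambda}$ in $\lambda$ with
$\gamma_{i+1}\ge b(\gamma_i)$, and put
\[
Y_i=\{\,y\in G\mid c_{\gamma_i}(y)\ge2/3,\ \ c_{\gamma_{i+1}}(y)\le1/3\,\}.
\]
If $i<j$, then $c_{\gamma_j}$ is at most $1/3$ on $Y_i$ and at least $2/3$ on $Y_j$.
So $\Gamma(Y_i,Y_j)\ge1/3$. Also $Y_iK=Y_i$.

Given a finite set $F$, choose a finite $H\subseteq D$ with $\Gamma(g,H)\le1/3$ for $g\in F$.
Then $Fx_{H,\gamma_i}\subseteq Y_i$ for all sufficiently large $i$.
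Partition $\lambda$ into cofinal sets $I_\xi$, $\xi<\nu$.
The sets $A_\xi=\bigcup_{i\in I_\xi}Y_i$ are then thick, uniformly separated and
right-invariant under $K$.
\qed


\section{Topological centres}\label{sec:centres}

Let $\Meas{G}$ be the dual of $\Ub{G}$ with the convolution $\star$ and the
weak$^*$ topology. It contains the uniform compactification $\overline{r\,G}$ and the
space $\UMeas{G}$ of uniform measures.
The topological centre $\Lambda(S)$ of a subsemigroup $S$ consists of those $\mu\in S$
for which $\sigma\mapsto\mu\star\sigma$ is continuous on $S$.
The group is {\em uniquely amenable\/} if $\Ub{G}$ has exactly one left-invariant mean.
Megrelishvili, Pestov and Uspenskij~\cite{MPU} asked whether such a group must be precompact.

\begin{corollary}
Let $G$ be spacious; for example, let $G$ be any group listed in the overview.
\begin{enumerate}
\item $\Lambda(S)=\UMeas{G}\cap S$ for every semigroup $S$ with
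$\overline{r\,G}\subseteq S\subseteq\Meas{G}$.
\item If $G$ is uniquely amenable then it is precompact.
\end{enumerate}
\end{corollary}

\pf
If $G$ is precompact then $\Meas{G}=\UMeas{G}=\Lambda(\Meas{G})$; see~\cite[sec.~5]{P09}.
Otherwise $G$ is ambitable by Theorem~\ref{th:criterion}.
For ambitable groups, part~1 is~\cite[Th.~5.3]{P09}, and unique amenability is excluded
by~\cite[Cor.~5.5]{P09}.
\qed

It is not known whether the uniform compactification of every non-precompact group contains
two disjoint non-empty closed invariant sets; see~\cite[sec.~5]{S22}.
For squares, Lemma~\ref{lem:chain} settles this with no further hypothesis.

\begin{theorem}
If $G$ is any non-precompact group, then the uniform compactification of $G\times G$
contains two disjoint non-empty closed invariant sets, and $G\times G$ is not
uniquely amenable.
\end{theorem}

\pf
Some $\eta(\Delta)$ is infinite. Apply Lemma~\ref{lem:chain} with $K=\{e\}$, and put
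\begin{align*}
A_0&=\{\,(x,y)\mid c_\gamma(x)=0\mbox{ and }c_\gamma(y)=1\mbox{ for some }\gamma\,\},\\
A_1&=\{\,(x,y)\mid (y,x)\in A_0\,\}.
\end{align*}
For a finite $F\subseteq G$, choose $\gamma$ with $c_\gamma=0$ on $F$, and then $y$ with
$c_\gamma=1$ on $Fy$. Then $F\times Fy\subseteq A_0$. So $A_0$ and $A_1$ are thick.

Let $(x,y)\in A_0$ and $(x',y')\in A_1$, with witnesses $\gamma$ and $\gamma'$.
If $\gamma\le\gamma'$ then $c_{\gamma'}(x)=0$ and $c_{\gamma'}(x')=1$.
If $\gamma'\le\gamma$ then $c_\gamma(y')=0$ and $c_\gamma(y)=1$.
In both cases $\Gamma(x,x')+\Gamma(y,y')\ge1$.
So some bounded right uniformly continuous function $f$ on $G\times G$ equals $i$ on $A_i$
for $i=0,1$, and both constants $0$ and $1$ belong to $\clorb{f}$.

Let $M_i$ be the set of points $\sigma$ of the compactification that take the value $i$
on every left translate of $f$. These two sets are closed, invariant and disjoint,
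and they are non-empty by compactness.
If $m$ is a left-invariant mean and $\sigma_i\in M_i$, then $m\star\sigma_i$ is a
left-invariant mean whose value on $f$ is $i$.
\qed

Every topological group is a group of linear isometries of some Banach space, and also a
subgroup of a Roelcke precompact group~\cite{U08}.
Pachl's question would therefore be answered if Theorem~\ref{th:wcg} held for all Banach
spaces, or if Corollary~\ref{cor:roelcke} passed to subgroups.
The proofs above give neither extension. By Theorem~\ref{th:criterion},
a positive answer to the following would suffice.

\begin{question}
Is every topological group spacious?
In particular, does Theorem~\ref{th:omega} hold without the assumption on $\bb(\aleph_n)$?
\end{question}


\end{document}
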